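\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Attractors in fully asymmetric neural networks\\ beyond the annealed approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{Keywords: Disordered Systems, Attractor Neural Networks, Random Matrices}

\begin{abstract}
Fully asymmetric Gaussian neural networks are usually described, through the annealed approximation, as Random Maps with a reversal symmetry. This description has been argued to become exact for a large number $N$ of neurons. We prove that it does not, and give exact replacements for two of its predictions. First, we express the exponent of the closing probability as a finite dimensional minimum. For long transients and for every cycle length it is at most $(\log\pi-\gamma_E)/2\approx0.2838$, whereas the annealed value is $0.4554$. Second, we determine the limiting joint distribution of the numbers of cycles of all fixed lengths. They are conditionally independent Poisson variables, whose random means are given by the characteristic polynomial of the synaptic matrix on the circle of radius $\sqrt{\pi/2}$.
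\end{abstract}

\section{Introduction}

Networks of binary neurons with independent random synapses are among the simplest disordered dynamical systems that have no energy function. A configuration is a vector $\sigma\in\{\pm1\}^N$, and all the neurons are updated together:
\begin{equation}
\sigma(t+1)=f(\sigma(t)),\qquad f(\sigma)_i=\sgn\Big(\sum_jJ_{ij}\sigma_j\Big).
\end{equation}
The couplings are independent centered Gaussian variables, of variance $1/N$ for $i\ne j$ and $\delta/N$ for $i=j$. Both $\delta=0$ \cite{BP,Hw} and $\delta=1$ \cite{TH} occur in the literature, and we treat both. The initial configuration is uniform and independent of $J$. Throughout, $c=\sqrt{2/\pi}$, $\gamma_E$ is Euler's constant and $\Phi$ is the standard Gaussian distribution function.

Every trajectory ends on a cycle, and early simulations showed that typical cycles are exponentially long \cite{GRY}. Bastolla and Parisi \cite{BP} built a theory of these attractors on the closing probability
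\begin{equation}
\pi_N(t,t+l)=\Pr\{\sigma(t+l)=\sigma(t)\mid A_{t+l}\}.
\end{equation}
Here the opening condition $A_K$ says that $\sigma(0),\dots,\sigma(K-1)$ are distinct, even up to a global sign. Following Derrida and Pomeau \cite{DP}, they treated the overlap between two configurations as a Markov chain. At large $t$ and $l$ this annealed approximation gives
\begin{equation}\label{ann}
\pi_N(t,t+l)\approx e^{-\alpha_{\rm ann}N},\qquad\alpha_{\rm ann}=0.4554,
\end{equation}
and leads to the statistics of a Random Map \cite{DF} with a reversal symmetry. They suggested that the approximation might be exact as $N\to\infty$.

The same Markov assumption appears in the theory of state concentration of Amari et al.\ \cite{Am}. Toyoizumi and Huang \cite{TH} supported it by computing Gaussian fluctuations around dynamical mean field theory. They obtained (\ref{ann}) for every $l\ge1$, and concluded that the Markov description is exact in large networks.

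A second line of work counts the cycles. Schreckenberg \cite{Sch} computed their mean number at fixed length. Hwang et al.\ \cite{Hw} computed such means for a general degree of symmetry; in the fully asymmetric case they use a saddle point whose dominance at all lengths they leave as a conjecture. For sparse networks, Marcus et al.\ \cite{MTBD} recently obtained two moments of the number of fixed points, and its distribution in the frozen phase. We know of no determination of the distribution for the present, chaotic, model.

In this note we solve both problems in the limit $N\to\infty$ at fixed times, without any approximation. In section 2 we find the exact exponent of the closing probability and show that (\ref{ann}) is too small by an exponential factor, for every $l$. This failure is caused by rare samples. In section 3 we find the joint distribution of the numbers of cycles, which differs from that of a Random Map already in typical samples. Exponentially long times are beyond our methods: we neither prove nor disprove that the \emph{typical} cycle length grows as $e^{\alpha_{\rm ann}N/2}$.

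\section{Closing probabilities}

\subsection{General framework}

For a $K\times K$ correlation matrix $Q$ and $y\in\{\pm1\}^K$, let $p_Q(y)$ be the probability that a centered Gaussian vector of covariance $Q$ has signs $y$. This is continuous in $Q$, also at singular $Q$. By Plackett's identity \cite{Pl}, $\partial p_Q(y)/\partial Q_{ab}$ equals $y_ay_b/(2\pi\sqrt{1-Q_{ab}^2})$ times the probability of the other $K-2$ sign constraints, given that components $a$ and $b$ vanish. Integration along a segment gives
\begin{equation}\label{lip}
|p_Q(y)-p_{Q'}(y)|\le\frac1{2\pi}\sum_{a<b}|\arcsin Q_{ab}-\arcsin Q'_{ab}|.
\end{equation}

Arrange $K$ configurations as the columns of an $N\times K$ matrix $U$, with rows $s^i$ and overlap matrix $Q=U^TU/N$, and let $f$ act column by column. The rows of $J$ are independent. Hence, for any sign matrix $Y$ with rows $y^i$,
\begin{equation}\label{basic}
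\Pr\{f(U)=Y\}=\prod_{i=1}^Np_{Q^i}(y^i),\qquad
Q^i_{ab}=\begin{cases}Q_{ab},&\delta=1,\\[2pt] \dfrac{NQ_{ab}-s^i_as^i_b}{N-1},&\delta=0.\end{cases}
\end{equation}
By (\ref{lip}), $p_{Q^i}=p_Q+O(N^{-1/2})$ uniformly. Here and below $K$ is fixed, and constants may depend on it.

\subsection{The exact exponent}

Put $K=t+l$. The history of one neuron is a sequence $s=(s_0,\dots,s_K)$ of signs. For a distribution $\mu$ of histories, define $Q(\mu)_{ab}=\E_\mu s_as_b$ for $0\le a,b<K$, and
\begin{equation}
P_\mu(s)=\tfrac12\,p_{Q(\mu)}(s_1,\dots,s_K),\qquad I(\mu)=D(\mu\,\|\,P_\mu),
\end{equation}
where $D$ denotes relative entropy. Rate functions of this self-consistent form go back to Ben Arous and Guionnet \cite{BG} and, in discrete time, to Moynot and Samuelides \cite{MS}. We need the noiseless case and singular overlap matrices, so we give a direct argument.

Our first result is the following.

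\medskip\noindent\textbf{Theorem 1.} \emph{For all $t\ge0$ and $l\ge1$,
\begin{equation}\label{var}
\alpha(t,l):=-\lim_{N\to\infty}\frac1N\log\pi_N(t,t+l)=\min\{I(\mu):\ \mu(s_t=s_{t+l})=1\}.
\end{equation}
Moreover $\alpha(t,l)>0.007$ for all $t$ and $l$, and
\begin{equation}\label{upper}
\limsup_{t\to\infty}\ \sup_{l\ge1}\ \alpha(t,l)\le\alpha_*:=\frac{\log\pi-\gamma_E}2=0.28375\ldots
\end{equation}}

We begin with (\ref{var}). By (\ref{basic}) and Stirling's formula, the probability that the $N$ histories have empirical distribution $\mu$ is
\begin{equation}\label{type}
\exp\Big(-N\sum_s\mu(s)\log\frac{\mu(s)}{P_\mu(s)+O(N^{-1/2})}+O(\log N)\Big).
\end{equation}
If $\mu_N\to\mu$, the lower limit of the sum in (\ref{type}) is at least $I(\mu)$. Indeed, the terms with $\mu(s)>0$ converge, possibly to $+\infty$, and the others are at least $\mu_N(s)\log\mu_N(s)\to0$. For the same reason $I$ is lower semicontinuous. There are only polynomially many empirical distributions, so compactness gives, for every closed set $\mathcal M$,
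\begin{equation}\label{ldp}
\Pr\{\hbox{empirical distribution}\in\mathcal M\}\le\exp\big(-N\min_{\mathcal M}I+o(N)\big).
\end{equation}

For the opposite bound we have to respect the opening condition, which a minimizer $\mu$ of (\ref{var}) may violate. Let $\lambda$ be uniform on the histories with $s_t=s_K$. Then $I(\lambda)=\log2$, so the minimum is finite. The mixture $\mu_\theta=(1-\theta)\mu+\theta\lambda$ has overlap matrix $(1-\theta)Q(\mu)+\theta\mathbf 1$, where $\mathbf 1$ is the identity.

A Gaussian vector with this covariance is $\sqrt{1-\theta}\,Q(\mu)^{1/2}z+\sqrt\theta\,g$, with $z$ and $g$ independent standard vectors. It has signs $y$ as soon as $|z|\le\sqrt\theta$ and $y_ag_a>1$ for all $a$. Thus $P_{\mu_\theta}(s)\ge{\rm const}\cdot\theta^{K/2}$ for all $s$. Histories outside the support of $\mu$ therefore contribute $O(\theta\log(1/\theta))$ to $I(\mu_\theta)$. The other terms are continuous, and so $I(\mu_\theta)\to I(\mu)$ as $\theta\to0$.

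Now take empirical distributions supported on $\{s_t=s_K\}$ and converging to $\mu_\theta$. The corresponding trajectories close at time $K$. They also satisfy $A_K$, since the earlier overlaps have modulus at most $1-\theta+o(1)$. By (\ref{type}) their probability is $\exp(-NI(\mu_\theta)+o(N))$. Together with (\ref{ldp}), and with the fact $\Pr\{A_K\}\to1$ proved in section \ref{low}, this gives (\ref{var}).

\medskip
The two bounds of Theorem 1 use another expression for $I$. Let $s_0,\dots,s_K$ be random signs with law $\mu$, on any probability space. Let $(e_j)$ be a finite orthonormal family in $L^2$ such that $s_a=\sum_jA_{aj}e_j$ for $a<K$, so that $AA^T=Q(\mu)$. Let $\nu_0$ be the law of a uniform sign $s_0$ together with independent standard Gaussian variables $z_j$. Then $P_\mu$ is the image of $\nu_0$ under the map
\begin{equation}\label{map}
(s_0,z)\mapsto(s_0,\dots,s_K),\qquad s_{a+1}=\sgn\sum_jA_{aj}z_j .
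\end{equation}
Relative entropy does not increase under a map, and it is preserved when the density is a function of the image. Therefore
\begin{equation}\label{lift}
I(\mu)=\min\{D(\nu\,\|\,\nu_0):\ \hbox{the image of $\nu$ under (\ref{map}) is $\mu$}\}.
\end{equation}

\subsection{Networks that store a pattern by accident}

To prove (\ref{upper}) we describe samples with a fixed point that attracts configurations at an arbitrarily small overlap. Suppose that the stabilities of the fixed point, that is, its local fields multiplied by its spins, are distributed as a variable $\kappa>0$. In one step an overlap $m$ becomes \cite{KA}
\begin{equation}
G_\kappa(m)=\E\big[2\Phi(\kappa r)-1\big],\qquad r=\frac m{\sqrt{1-m^2}}.
\end{equation}
The key observation concerns a Rayleigh variable $R$, of density $xe^{-x^2/2}$ on $x>0$. An integration by parts gives
\begin{equation}\label{ray}
G_R(m)=c\,r\int_0^\infty e^{-(1+r^2)x^2/2}\,dx=\frac r{\sqrt{1+r^2}}=m .
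\end{equation}
With Rayleigh stabilities every overlap is thus marginal. For $\kappa=R+\eta$ with any $\eta>0$ we have $G_\kappa(m)>m$ on the whole interval $(0,1)$.

We now turn this into a trial distribution for (\ref{var}). Fix $\eta>0$, $m_0\in(0,1)$ and a large integer $T$. Take the following independent variables: a uniform sign $\xi$, the stability $\kappa=R+\eta$, a sign $\zeta$ of mean $m_0$, and standard Gaussian variables $z_0,\dots,z_T$ conditioned on $|z_j|\le T$. Set
\[
s_0=\xi\zeta,\qquad e_*=\xi,\qquad z_*=\xi\kappa .
\]
Suppose that $s_0,\dots,s_k$ have been defined, with $k\le T$. Gram--Schmidt orthonormalization of $\xi,s_0,\dots,s_k$ gives
\[
s_k=m_ke_*+\sum_{j\le k}A_{kj}e_j,\qquad m_k=\E\,\xi s_k,\qquad\sum_jA_{kj}^2=1-m_k^2,
\]
where an index $j$ is omitted if $s_j$ brings no new direction. We then define
\begin{equation}\label{rec}
s_{k+1}=\sgn\Big(m_kz_*+\sum_{j\le k}A_{kj}z_j\Big).
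\end{equation}
The coefficients are deterministic. The truncation changes the law of $(z_0,\dots,z_T)$ by at most $\omega=2(T+1)\Phi(-T)$ in total variation. Hence
\[
|m_{k+1}-G_\kappa(m_k)|\le2\omega .
\]

Since $1-G_\kappa(m)\le2\Phi(-\eta r)$, there is $\bar m\in(m_0,1)$ such that $1-G_\kappa(m)\le(1-m)/2$ for $m\ge\bar m$. On $[m_0,\bar m]$ the difference $G_\kappa(m)-m$ has a positive minimum. For large $T$, the sequence $m_k$ therefore reaches $\bar m$ after a number of steps bounded independently of $T$. From then on it stays above $\bar m$ and satisfies $1-m_{k+1}\le(1-m_k)/2+2\omega$. Thus $1-m_T=O(2^{-T})$, and for large $T$
\[
\Big|\sum_jA_{Tj}z_j\Big|\le T\sqrt{T+1}\,\sqrt{1-m_T^2}<\eta\,m_T .
\]
By (\ref{rec}), $s_{T+1}=\xi$ with probability one.

We continue with $s_k=\sgn z_*=\xi$ for all $k>T+1$. For every $t>T$ and every $l$, the law of $(s_0,\dots,s_{t+l})$ is admissible in (\ref{var}). It is the image under (\ref{map}) of the law $\nu$ of $(s_0,z_*,z_0,\dots,z_T)$. So $\alpha(t,l)\le D(\nu\|\nu_0)$ by (\ref{lift}).

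This entropy is a sum of three contributions. The truncation costs $-(T+1)\log(1-2\Phi(-T))$, which vanishes as $T\to\infty$. The bias of $s_0$, given $z_*$, costs at most $m_0^2$. The variable $z_*$ costs
\begin{equation}
\E\Big[\log\frac Rc+\frac{(R+\eta)^2-R^2}2\Big]=\frac12\log\frac\pi2+\frac{\log2-\gamma_E}2+\frac\eta c+\frac{\eta^2}2 ,
\end{equation}
where we used that $R^2/2$ is a standard exponential variable. The first two terms add up to $\alpha_*$. Letting $T\to\infty$, and then $\eta,m_0\to0$, proves (\ref{upper}).

The Rayleigh law is the best choice within this construction. A general stability law costs $D(\kappa\|R)+\E\log(\kappa/c)$. When this is finite, Frullani's integral and (\ref{ray}) give
\[
\E\log\kappa-\E\log R=\int_0^\infty\big(G_\kappa(m)-m\big)\frac{dr}r .
\]
The cost is thus at least $\alpha_*$ whenever $G_\kappa(m)\ge m$ on $(0,1)$. We do not claim that $\alpha_*$ is optimal among all constructions.

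\subsection{A lower bound on the exponent}\label{low}

We show that $I(\mu)>0.007$ whenever two of the variables $s_0,\dots,s_K$ are $\mu$-almost surely equal, or almost surely opposite. This gives the remaining inequality of Theorem 1. Through (\ref{ldp}) it also gives $\Pr\{A_K\}\to1$.

Let $q_k$ be the squared norm, in $L^2(\mu)$, of the projection of $s_k$ on the span of $s_0,\dots,s_{k-1}$. We have $q_0=0$, and some $q_k$ equals 1. Let $k$ be the first index with $q_{k+1}>1/2$. We may assume $I(\mu)<\infty$. Apply (\ref{lift}) with the Gram--Schmidt basis of $s_0,s_1,\dots$, and let $\nu$ be the minimizer.

The signs $s_0,\dots,s_k$ are functions of $X=(s_0,z_0,\dots,z_{k-1})$, and
\[
s_{k+1}=\sgn\big(\sqrt{q_k}\,w+\sqrt{1-q_k}\,z_k\big),
\]
where $w$ is a function of $X$ that is standard Gaussian under $\nu_0$ (this term is absent if $q_k=0$). Call $b_0(X)$ and $b(X)$ the conditional means of $s_{k+1}$ under $\nu_0$ and $\nu$. Since $q_k\le1/2$, we have $|b_0|\le|2\Phi(w)-1|$, and so $\E_{\nu_0}b_0^2\le1/3$.

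By the chain rule $I(\mu)\ge I_1+I_2$, where $I_1$ is the relative entropy of the two laws of $X$ and $I_2$ is the conditional relative entropy of $s_{k+1}$ given $X$. Pinsker's inequality gives
\[
\E_\nu b_0^2\le\tfrac13+\sqrt{I_1/2},\qquad\E_\nu(b-b_0)^2\le2I_2 .
\]
The projection of $s_{k+1}$ on a space of functions of $X$ has norm at most $\|b\|_{L^2(\nu)}$. Hence
\[
\frac1{\sqrt2}<\|b\|_{L^2(\nu)}\le\frac1{\sqrt3}+\sqrt{\frac{3I_1}8}+\sqrt{2I_2}\le\frac1{\sqrt3}+\sqrt{\frac{19}8I(\mu)} .
\]
This gives $I(\mu)>\frac8{19}(2^{-1/2}-3^{-1/2})^2>0.007$, and completes the proof of Theorem 1.

\section{Reversal symmetry and the number of cycles}

\subsection{The joint distribution}

Since $f(-\sigma)=-f(\sigma)$, the dynamics acts on the pairs $\{\sigma,-\sigma\}$. A cycle of length $l$ of this reduced dynamics has a sign $\eps$, defined by $f^l(\sigma)=\eps\sigma$. A positive cycle stands for two attractors of length $l$, exchanged by the reversal. A negative one stands for a single attractor of length $2l$. Let $n_l^\eps$ be the number of reduced cycles of length $l$ and sign $\eps$. In a Random Map with reversal symmetry these numbers are asymptotically independent Poisson variables of mean $1/(2l)$.

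In the neural network, $1/(2l)$ has to be replaced by the sample dependent quantity
\begin{equation}\label{Lam}
\Lambda_l^\eps(J)=\frac1{2l}\,\frac{w_l}{\det(\mathbf 1-\eps\,c^lJ^l)},
\end{equation}
where $w_l=1-c^{2l}$ for $l\ge2$ and $w_1=(1-c^2)e^{(1-\delta)c^2}$. To describe its limit, let $Z_1,Z_2,\dots$ be independent Gaussian variables. For $\delta=1$, $Z_k$ has variance $k$, and mean 1 or 0 according as $k$ is even or odd. For $\delta=0$ the same holds, except that $Z_1=0$ and $Z_2$ has mean 0. Put
\begin{equation}\label{lam}
\lambda_l^\eps=\frac{w_l}{2l}\exp\Big(\sum_{j\ge1}\frac{\eps^jc^{lj}}j\,Z_{lj}\Big).
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{As $N\to\infty$, the traces $\tr J^k$, the variables $\Lambda_l^\eps(J)$ and the numbers $n_l^\eps$ converge jointly, in the sense of finite dimensional distributions. The limits of the first two families are $Z_k$ and $\lambda_l^\eps$. Conditionally on $(Z_k)$, the limits of the $n_l^\eps$ are independent Poisson variables of means $\lambda_l^\eps$.}

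\medskip
The moments of the limit grow like those of a lognormal variable, too fast for the usual method of moments. We therefore compute them jointly with the traces, in the spirit of the small subgraph conditioning of Robinson and Wormald \cite{RW} and Janson \cite{Ja}.

\subsection{Factorial moments}

Fix a list $(l_1,\eps_1),\dots,(l_r,\eps_r)$, in which $(l,\eps)$ occurs $r_l^\eps$ times, and put $K=\sum_jl_j$. Let $\Pi$ be the $K\times K$ block diagonal matrix whose $j$-th block is a cyclic shift of order $l_j$ with one entry multiplied by $\eps_j$. Let $M$ be the number of sign matrices $U$, with columns distinct up to sign, such that $f(U)=U\Pi$. A reduced cycle can be started from $2l$ configurations, so
\begin{equation}\label{M}
M=\prod_{j=1}^r(2l_j)\ \prod_{l,\eps}(n_l^\eps)_{r_l^\eps},
\end{equation}
where $(n)_r=n(n-1)\cdots(n-r+1)$.

Let $\T$ be the map $X\mapsto\Pi^TX\Pi$ on symmetric matrices with zero diagonal. In the coordinates $(X_{ab})_{a<b}$ it is a signed permutation. We shall prove that
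\begin{equation}\label{S}
\E M\to S:=\frac{\exp\big(-(1-\delta)c^2\tr\T\big)}{\det(\mathbf 1-c^2\T)} .
\end{equation}
For $K=1$ both sides equal 1, so let $K\ge2$. By (\ref{basic}), $\E M=\sum_UW(U)$, where $W(U)=\prod_ip_{Q^i}(y^i)$ and $y^i=s^i\Pi$.

Put $\rho=\max_{a<b}|Q_{ab}|$. Call $U$ \emph{central} if $\rho\le N^{-2/5}$ and the empirical distribution of its rows is within $CN^{-2/5}$ of the uniform one, where $C$ is a large constant. We first show that the other matrices contribute $o(1)$. There are polynomially many matrices $Q$, so it suffices to find a superpolynomially small bound at fixed $Q$.

Take first $\delta=1$. The sum of $W(U)$ at fixed $Q$ is the probability that $N$ independent rows of law $p_Q$ have overlap matrix $\Pi^TQ\Pi$. Some off-diagonal entry $(a,b)$ of that matrix has modulus $\rho$. On the other hand, under $p_Q$,
\begin{equation}\label{contr}
|\E\,y_ay_b|\le\frac2\pi\arcsin\rho .
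\end{equation}
There are three cases.
\begin{enumerate}
\item If $\rho\le N^{-2/5}$, then $p_Q$ is within $O(N^{-2/5})$ of the uniform law. By Hoeffding's inequality, the non-central matrices contribute $O(\exp(-{\rm const}\cdot N^{1/5}))$.
\item If $N^{-2/5}<\rho\le1/2$, the right side of (\ref{contr}) is at most $2\rho/3$. Hoeffding's inequality gives the bound $2\exp(-N^{1/5}/18)$.
\item If $\rho>1/2$, one of the two values of $y_ay_b$ must occur with frequency $u=(1-\rho)/2$. Here $1/N\le u<1/4$, because the columns are distinct up to sign. By (\ref{contr}), that value has probability at least $\frac2\pi\arcsin\sqrt u\ge\frac2\pi\sqrt u\ge\frac4\pi u$. Chernoff's inequality gives the bound $\exp(-{\rm const}\cdot\sqrt N)$.
\end{enumerate}

For $\delta=0$ we bound $p_{Q^i}$ by $p_Q+\Delta$, for a suitable $\Delta$. The function $p_Q+\Delta$ is $1+2^K\Delta$ times a mixture of $p_Q$ with the uniform law. This mixture still satisfies (\ref{contr}), so the three estimates apply to it. If $\rho\le1/2$, (\ref{lip}) allows $\Delta=O(1/N)$, which costs a bounded factor.

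If $\rho>1/2$, suppose that the value $s^i_as^i_b$ is shared by $k\ge2$ rows. Removing row $i$ changes $\arcsin Q_{ab}$ by
\[
2\Big|\arcsin\sqrt{k/N}-\arcsin\sqrt{(k-1)/(N-1)}\Big|=O\big((kN)^{-1/2}\big).
\]
For all but $K^2N^{1/4}$ rows we have $k>N^{1/4}$ for every pair $(a,b)$. For these rows we can take $\Delta={\rm const}\cdot N^{-5/8}$. For the remaining rows we use $p_{Q^i}\le1\le N(p_Q+\Delta)$. The total cost is a factor $\exp(O(N^{3/8}))$, which the third estimate absorbs.

\medskip
We turn to the central matrices. Near $Q=\mathbf 1$, Plackett's identity gives
\[
2^Kp_Q(y)=1+c^2\sum_{a<b}Q_{ab}y_ay_b+O(\rho^2).
\]
The remainder has zero average over uniform $y$, since $p_Q$ is normalized. Consequently
\[
\log\big(2^Kp_Q(y)\big)=c^2\sum_{a<b}Q_{ab}y_ay_b-\frac{c^4}2\sum_{a<b}Q_{ab}^2+\chi(y)+O(\rho^3),
\]
where $\chi=O(\rho^2)$ also has zero average. Summed over the rows of a central matrix, the last two terms give $O(N^{-1/5})$.

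For $\delta=0$, replacing $Q$ by $Q^i$ adds $-(c^2/N)\sum_{a<b}s^i_as^i_by^i_ay^i_b+O(N^{-7/5})$ to the term of row $i$. The sum of these corrections tends to $-c^2\tr\T$. Setting $x=\sqrt N\,(Q_{ab})_{a<b}$, we obtain, uniformly over central matrices,
\begin{equation}\label{W}
2^{NK}W(U)=\exp\Big(c^2\,x\cdot\T x-\frac{c^4}2|x|^2-(1-\delta)c^2\tr\T+o(1)\Big).
\end{equation}

We have to average (\ref{W}) over uniform $U$. Such a matrix is central with probability tending to one, and $x$ converges to a standard Gaussian vector.

To pass to the limit we need uniform integrability. The quadratic form in (\ref{W}) is at most $(c^2-c^4/2)|x|^2\le0.44|x|^2$, and $|x|\le KN^{1/10}$ on central matrices. For a unit vector $v$ and $u\le KN^{1/10}$, Bernstein's inequality gives $\Pr\{v\cdot x\ge u\}\le\exp(-(1-o(1))u^2/2)$. A finite net of the sphere then gives $\Pr\{|x|\ge u\}\le{\rm const}\cdot e^{-0.49u^2}$ in the same range, which is enough.

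Finally, since $\T$ is orthogonal,
\[
-\tfrac12|x|^2+c^2x\cdot\T x-\tfrac12c^4|x|^2=-\tfrac12|x-c^2\T x|^2 .
\]
The Gaussian integral equals $1/\det(\mathbf 1-c^2\T)$, and (\ref{S}) follows.

\subsection{Traces of the synaptic matrix}

We use two results of Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada \cite[sections 3 and 4.1]{BCG}, valid for $\delta=1$:
\begin{equation}\label{bcg}
(\tr J^k)_{k\ge1}\to(Z_k)_{k\ge1}\ \hbox{ in law},\qquad
\E|\det(\mathbf 1-zJ)|^2\le\frac1{1-|z|^2}\quad(|z|<1).
\end{equation}
We also use the standard fact that all the moments of the operator norm $\|J\|$ are bounded.

For deterministic unit vectors $u,v$ and $k\ge1$ we have, uniformly in $u$ and $v$,
\begin{equation}\label{iso}
\E(u^TJ^kv)^2\to0,\qquad\hbox{and in particular}\qquad\E\sum_i(J^k)_{ii}^2=o(N).
\end{equation}
For $\delta=1$ this holds because the law of $J$ is invariant under orthogonal conjugation. Averaging over a random rotation shows that $u^TJ^kv$ differs from $(u\cdot v)\tr J^k/N$ by $O(N^{-1/2})$ in $L^2$. The case $\delta=0$ follows, since the norm of the diagonal part tends to zero in every $L^p$.

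The statements (\ref{bcg}) also hold for $\delta=0$. The monomials in the expansion of the determinant are orthogonal, and removing the diagonal only deletes some of them. For the traces, let $B$ be an independent Gaussian diagonal with variances $1/N$, and expand $\tr(J+B)^k$ for $k\ge2$.
\begin{itemize}
\item Terms with three or more factors $B$ are $O(N\|B\|^3)$ in probability, and vanish.
\item Terms with one factor $B$ are centered, and their variance given $J$ vanishes by (\ref{iso}).
\item A term $\tr(BJ^aBJ^b)$ has conditional variance $O(1/N)$ and conditional mean $N^{-1}\sum_i(J^a)_{ii}(J^b)_{ii}$. This mean equals 1 if $k=2$ and vanishes in the limit otherwise.
\end{itemize}
Thus, apart from $\tr J=0$, only the mean of $\tr J^2$ changes, as in our definition of $(Z_k)$.

As in \cite{BCG}, the bound in (\ref{bcg}) makes $\det(\mathbf 1-zJ)$ a tight family of analytic functions on the unit disk. Its Taylor coefficients are fixed polynomials in the traces. It therefore converges, jointly with the traces, to $\exp(-\sum_kZ_kz^k/k)$. The product over the $l$ roots of $z^l=\eps c^l$ gives $\Lambda_l^\eps(J)\to\lambda_l^\eps$.

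\subsection{Traces in the presence of cycles}

Now fix any sequence of central matrices $U$, and condition on $f(U)=U\Pi$. (For $K=1$ any $U$ will do.) We claim that under this condition
\begin{equation}\label{shift}
(\tr J^k)_k\to(Z_k+\beta_k)_k,\qquad\beta_k=c^k\tau_k,\qquad
\tau_k=\tr\Pi^k=\sum_{j:\ l_j|k}l_j\,\eps_j^{k/l_j},
\end{equation}
with the exception that $\beta_1=0$ for $\delta=0$. All the estimates below are in probability.

The matrix of local fields $H=JU$ has independent rows. Row $i$ is a Gaussian vector of covariance $\mathbf 1+o(1)$ conditioned to have signs $y^i$. Its mean is $c\,y^i+o(1)$ and its variance is bounded. Hence $U^TH/N\to c\,\Pi$.

Let $J_0$ be an unconditioned copy of $J$, independent of $H$. Gaussian regression, row by row, represents the conditioned matrix as
\begin{equation}
J=J_0+F-(1-\delta)\diag F+E,\qquad F=(H-J_0U)(U^TU)^{-1}U^T .
\end{equation}
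For $\delta=1$ we have $E=0$. For $\delta=0$ the regression of row $i$ uses $U$ with its $i$-th row set to zero. This removes the diagonal of $F$ and changes $(U^TU)^{-1}$ by $O(N^{-2})$. So $E$ has Frobenius norm $O(1/N)$, and it changes the traces by $O(N^{-1/2})$.

Write $J_0+F=J_0-J_0U(U^TU)^{-1}U^T+H(U^TU)^{-1}U^T$ and expand the $k$-th power. The first matrix alone gives $\tr J_0^k$. The third alone gives $\tr[(U^TU)^{-1}U^TH]^k\to c^k\tau_k$. Every other term is the trace of a product of bounded $K\times K$ matrices
\[
(U^TU)^{-1}U^TJ_0^aV,\qquad V\in\{U,H\},
\]
with $a\ge1$ in at least one factor. It vanishes by (\ref{iso}). This proves (\ref{shift}) for $\delta=1$.

For $\delta=0$ we still have to subtract $\diag F$, whose Frobenius norm is $O(N^{-1/2})$. For $k=1$ the trace is exactly zero. For $k\ge2$, the terms containing $\diag F$ at least twice are $O(1/N)$. Those containing it once are bounded by $O(N^{-1/2})$ times the Frobenius norm of the diagonal of $(J_0+F)^{k-1}$. That norm is $o(\sqrt N)$ by (\ref{iso}), because $F$ has bounded rank and norm. This completes the proof of (\ref{shift}).

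\medskip
We can now identify the limit. Put $V=\sum_k\beta_kZ_k/k$. By (\ref{lam}) and (\ref{shift}),
\begin{equation}\label{eV}
e^V\prod_jw_{l_j}=\prod_j2l_j\lambda_{l_j}^{\eps_j}.
\end{equation}
A shift of Gaussian variables is an exponential tilt, so $\E g(Z+\beta)=\E[g(Z)e^V]/\E e^V$. Let a prime on a sum indicate that the term $k=1$ is omitted when $\delta=0$. Then
\[
\log\E e^V={\sum_k}'\,\frac{c^{2k}}{2k}\big(\tau_{2k}+\tau_k^2\big),\qquad
\log S={\sum_k}'\,\frac{c^{2k}}k\tr\T^k .
\]
On all symmetric matrices, conjugation by $\Pi^k$ has trace $(\tau_k^2+\tau_{2k})/2$. The diagonal matrices account for $\sum_{j:\,l_j|k}l_j$ of this, and the rest is $\tr\T^k$. Moreover ${\sum}'_{k:\,l|k}\,l\,c^{2k}/k=-\log w_l$. Therefore
\begin{equation}\label{SV}
S=\E e^V\prod_jw_{l_j}.
\end{equation}

Let $g$ be a bounded continuous function of finitely many traces. Only central matrices contribute to $\E[Mg]$, so (\ref{S}) and (\ref{shift}) give $\E[Mg]\to S\,\E g(Z+\beta)$. With (\ref{M}), (\ref{eV}) and (\ref{SV}), this reads
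\begin{equation}\label{final}
\E\Big[g(\tr J,\tr J^2,\dots)\prod_{l,\eps}(n_l^\eps)_{r_l^\eps}\Big]\to
\E\Big[g(Z_1,Z_2,\dots)\prod_{l,\eps}(\lambda_l^\eps)^{r_l^\eps}\Big].
\end{equation}
All the moments of the $n_l^\eps$ are thus bounded. The joint laws are tight, and (\ref{final}) passes to every subsequential limit. In such a limit, the factorial moments conditional on $(Z_k)$ are almost surely those of independent Poisson variables of means $\lambda_l^\eps$. A Poisson law is determined by its moments, and Theorem 2 is proved.

\subsection{Comparison with the Random Map}

The mean $\lambda_1^+$ is lognormal, with expectation $1/2$ and logarithmic variance
\[
v=-\log(1-2/\pi)-(1-\delta)\,2/\pi .
\]
The number $2n_1^+$ of fixed points therefore has the limiting law
\begin{equation}
\Pr\{2k\hbox{ fixed points}\}\to\E\Big[e^{-\lambda}\frac{\lambda^k}{k!}\Big],\qquad
\lambda=\tfrac12e^{\sqrt v\,z-v/2},
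\end{equation}
where $z$ is a standard Gaussian variable. Its mean is 1, as in the symmetric Random Map. Its variance is $1+e^v$ instead of 2, that is, about $2.46$ for $\delta=0$ and $3.75$ for $\delta=1$. By Jensen's inequality, the probability of having no fixed point is larger than the Random Map value $e^{-1/2}$. Numbers of cycles of different lengths are dependent, since their means contain the same traces.

For a single cycle, (\ref{S}) shows that $\E n_l^\eps$ has a finite positive limit for every $l$. This proves, for Gaussian couplings, the conjecture of \cite{Hw} that the complexity vanishes at all lengths. For $l=2$ and $\delta=0$ it gives $4\,\E n_2^\eps\to e^{-2\eps/\pi}/(1-2\eps/\pi)$, with the exponential factor found in that work.

The Random Map is recovered for long cycles, since $2l\lambda_l^\eps\to1$ exponentially fast in $l$, almost surely. The number of attractors of reduced length at most $L$ is $\sum_{l\le L}(2n_l^++n_l^-)$. In the limit $N\to\infty$ it has conditional mean $\frac32\log L+O(1)$ and conditional variance $\frac52\log L+O(1)$. In this order of limits, the factor $3/2$ derived in \cite{BP} for the average thus holds for typical samples.

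\section{Summary and conclusions}

We have computed the exponent of the closing probability and the joint distribution of the numbers of short cycles directly in the quenched system.

The first result answers in the negative the question whether the annealed closing probability is exact at large size. For every cycle length and all sufficiently long fixed transients, the true probability exceeds the prediction of \cite{BP,TH} by a factor of at least $e^{0.17N}$. The annealed law assigns a probability of order $n^2e^{-\alpha_{\rm ann}N}$ to closing within $n$ steps. It therefore underestimates this probability exponentially for all $n$ between a constant and $e^{0.085N}$.

The origin of the discrepancy is simple. A Markov chain pays again at each step to push the overlap against its drift. A quenched sample can pay once for atypical stabilities and then use them at every step. An expansion around the typical solution cannot detect such samples.

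The second result concerns typical samples, and shows that the synaptic matrix affects the numbers of short cycles through the determinants (\ref{Lam}). The same number appears in both problems: $\Lambda_1^+$ diverges when $J$ has an eigenvalue at $\sqrt{\pi/2}$, which is also the mean of the marginal Rayleigh stabilities.

Two questions remain open. One is the value of the minimum (\ref{var}) at large $t$, which we have only enclosed between $0.007$ and $0.2838$. The other is the behavior at exponentially long times. The samples that close early are exponentially rare, so our results are compatible with the observed growth of the typical cycle length as $e^{\alpha_{\rm ann}N/2}$. A proof of that law would have to control the closing probability of typical samples, since its average at fixed times has a different exponent.

\end{document}
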